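\documentclass[12pt]{report}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defi}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\td}{trdeg}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\newcommand{\m}{\mathfrak m}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{A short proof of the trichotomy for additive and multiplicative group reducts of ACVF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\large\textbf{Abstract}
\end{center}

Let $K$ be an algebraically closed valued field of any characteristic, and let $G$ be a one dimensional $K$-interpretable group, locally isomorphic to $(K,+)$ or to $(K^\times,\cdot)$. We give a short proof of Pinzon's theorem that every strongly minimal, non locally modular expansion of $G$ interpretable in $K$ interprets a field.

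One count of intersection points and one field configuration cover both groups and all characteristics. The proof uses leading coefficients of formal power series in place of slopes.

\tableofcontents

\chapter{Introduction and Preliminaries}\label{chIntro}

\section{Introduction}

A field can be recovered from the lines in its affine plane \cite{Artin}. For lines through the origin this is easy to see: adding two of them pointwise adds their slopes, and composing them multiplies their slopes. Zilber conjectured that, in a similar way, a strongly minimal structure with a two dimensional family of plane curves (a \emph{non locally modular} one) interprets an infinite field. Hrushovski refuted the conjecture in \cite{Hr}, but it holds in many geometric settings, such as Zariski geometries \cite{HZ}.

For reducts of algebraically closed fields, early cases are due to Marker and Pillay \cite{MP} and to Rabinovich \cite{Ra}. Hasson and Sustretov \cite{HS} settled the case of curves, and Castle \cite{Ca} the case of characteristic zero. For algebraically closed valued fields, Kowalski and Randriambololona \cite{KR} treated expansions of $(K,+)$ in characteristic zero. Pinzon extended their result as follows (see the abstract and Theorems 3.0.1 and 4.0.2 of \cite{Pin}).

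\begin{thm}\label{main}
Let $K$ be a model of ACVF and let $(G,\oplus)$ be a one dimensional $K$-interpretable group that is locally isomorphic to $(K,+)$ or to $(K^\times,\cdot)$. Let $\G=(G,\oplus,\ldots)$ be a strongly minimal, non locally modular structure whose relations are $K$-definable. Then $\G$ interprets an infinite field, and this field is $K$-definably isomorphic to $K$.
\end{thm}

Here \emph{locally isomorphic} means that some neighborhood of the identity of $(K,+)$, or of $(K^\times,\cdot)$, has a $K$-definable injection into $G$ that respects the group operations where they are defined.

Hasson, Onshuus and Pinzon \cite{HOP} developed the argument of \cite{Pin} further. They also allow a more flexible hypothesis on $G$ and show that the field is pure, two points that we do not discuss. Castle, Hasson and Ye \cite{CHY} then proved the trichotomy for all strongly minimal structures definable in ACVF, relying on \cite{HOP} to produce the field.

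The proofs in \cite{Pin} and \cite{HOP} need a family of curves with infinitely many first order slopes, which is hard to find in positive characteristic. For the additive group they build one by studying the exponents of a power series. For the multiplicative group they interpret a second group by a group configuration, show that it is locally additive, and apply the additive case to it. In \cite{HOP} this involves elimination of imaginaries in ACVF and a classification of one dimensional definable groups. Both proofs use analytic functions in complete models.

We use none of these steps. Take a curve through the origin and subtract it from its translates through the origin. The resulting germs have the form $\alpha x^m+\cdots$, where $m$ is fixed and $\alpha$ varies. Their leading terms satisfy
\[
(\alpha x^m+\cdots)\circ(\lambda x^m+\cdots)\ \oplus\ (\beta x^m+\cdots)\circ(x^m+\cdots)
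=(\alpha\lambda^m+\beta)\,x^{m^2}+\cdots
\]
for either group law. A count of intersection points shows that algebraic closure in $\G$ respects the operation $\alpha\lambda^m+\beta$. The exchange property then removes the exponent, leaving addition and multiplication. So we never need to know $m$, or to reduce to $m=1$. This is the new point of the proof.

The other ingredients have earlier sources. Adding and composing curves, and recognizing tangency by counting, go back to Zilber, \cite{Ra} and \cite{MP}. Our count is modeled on the ones in \cite{KR} and \cite{Pin}, which also use Weierstrass preparation. Formal branches are used in \cite{HS}, the first nonconstant Taylor coefficient in \cite{HS} and \cite{Pin}, and differences of translates in \cite{Pin}. Powers of Frobenius are built into the notion of slope in \cite{CHY}, and Section 12 of that paper uses plane curves to control imaginary sorts, as we do in Claim \ref{claimZero}. The comparison of ranks in Lemma \ref{ranks} is a form of the notion of coherence from \cite{Ca}.

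The rest of Chapter \ref{chIntro} lists the standard facts that we quote and sets up infinitesimals. In Chapter \ref{chCurves} we arrange that our curves have a formal branch at every point. In Chapter \ref{chField} we count intersections and find the field.

\section{Preliminaries on Model Theory}

Our reference for stability theory is \cite{Pil}. The word \emph{definable} and the symbols $\acl$ and $\dim$ refer to the valued field, with imaginary sorts allowed. For $\G$ we write \emph{$\G$-definable}, $\acl_\G$ and $\RM$.

A strongly minimal theory eliminates $\exists^\infty$ in all imaginary sorts. Hence a strongly minimal structure interprets an infinite field as soon as one of its elementary extensions does.

If $(G,\oplus)$ is an abelian group, $Y\subseteq G^2$ and $a\in G^2$, we put $Y_a=\{z\in G^2: a\oplus z\in Y\}$. Strongly minimal groups are abelian. The next fact is a standard consequence of \cite{HP}; see \cite[Theorem 7.2]{CH} and \cite[Section 3.2]{EHP}.

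\begin{fact}\label{nonaffine}
In a sufficiently saturated, strongly minimal, non locally modular expansion of a group $G$, there is a strongly minimal set $X\subseteq G^2$ for which
\[
\Sigma=\{d\in G^2: X\cap X_d\text{ is infinite}\}
\]
is finite.
\end{fact}

Such an $X$ meets every horizontal or vertical line in a finite set. So both projections $X\to G$ have finite fibers and cofinite image.

\section{Field Configurations}

We use Hrushovski's field configuration theorem in the following form; see \cite{Bou} and \cite[Section 2.3]{EHP}.

\begin{fact}\label{config}
Work in a strongly minimal structure, over a fixed set of parameters. Let $a,b,c,x,y,z$ be tuples such that:
\begin{enumerate}
\item each of $a,b,c$ has rank $2$, each of $x,y,z$ has rank $1$, and the six together have rank $5$;
\item $(a,b,c)$ has rank $4$, the triples $(a,x,y)$, $(b,y,z)$, $(c,x,z)$ have rank $3$, and all pairs and all other triples are independent;
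\item $a$, $b$, $c$ are interalgebraic with $\Cb(x,y/a)$, $\Cb(y,z/b)$, $\Cb(x,z/c)$ respectively.
\end{enumerate}
Then the structure interprets an algebraically closed field.
\end{fact}

\section{Preliminaries on Valued Fields}

ACVF is the theory of algebraically closed, nontrivially valued fields. The letter $q$ always denotes a power of the characteristic, with $q=1$ in characteristic zero.

\begin{fact}[{\cite[Theorem 7.1]{HHM}}]\label{QE}
ACVF eliminates quantifiers. In particular, it is model complete, $\acl$ in the field sort is field theoretic algebraic closure, and a definable subset of $K^2$ is a finite union of relatively open subsets (for the valuation topology) of irreducible Zariski closed sets.
\end{fact}

\begin{fact}[{\cite[Section 3]{Ga}}]\label{dimension}
Transcendence degree extends to a dimension $\dim(a/A)\in\mathbb N$ for imaginary $a$ and $A$. It does not increase when $A$ grows, it vanishes if $a\in\acl(A)$, and $\dim(ab/A)=\dim(a/Ab)+\dim(b/A)$. For $e\in K\setminus\acl(A)$ we have $\dim(e/A)=1$.
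\end{fact}

The dimension of an $A$-definable set is the largest dimension over $A$ of one of its points in a saturated model. An infinite imaginary set can have dimension zero, and the residue field does. The next fact is needed only to identify the field once it has been found.

\begin{fact}[{\cite[Theorem 6.23]{HR}}]\label{fields}
An infinite field interpretable in a model $K$ of ACVF is definably isomorphic to $K$ or to the residue field.
\end{fact}

For a model $(M,v)$ of ACVF, let $M^+=M((t^{\mathbb Q}))$ be the Hahn field, which is algebraically closed. Give an element with lowest term $at^r$ the value $(r,v(a))$, with the lexicographic order. By model completeness $M\prec M^+$. Let $\m_M$ be the set of elements of $M^+$ that involve only positive powers of $t$. These elements lie in every $M$-definable ball around $0$, and $\m_M\cap M=\{0\}$.

A \emph{series over $M$} is an element of $M[[x_1^{1/q},\ldots,x_n^{1/q}]]$ for some $q$. Since $M$ is perfect, series without constant term can be substituted into any series. A series can also be evaluated at elements of $\m_M$, and evaluation commutes with substitution. A nonzero series in one variable has no nonzero root in $\m_M$. We write $\ord_xF$ for the least exponent of $x$ that occurs in $F$.

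\begin{lemma}\label{roots}
Let $F(x,y)$ be a series over $M$ with $F(0,0)=0$ and $F(x,0)\neq0$, and let $\eta\in\m_M$. Then $F(\varepsilon,\eta)=0$ for some $\varepsilon\in\m_M$. If $\eta\ne0$ and $\ord_xF(x,y)<\ord_xF(x,0)$, we can take $\varepsilon\neq0$.
\end{lemma}

\begin{proof}
The $q$-th power map permutes $\m_M$, so we may assume $F\in M[[x,y]]$. Let $d=\ord_xF(x,0)\geq1$. By the formal Weierstrass preparation theorem, $F$ is a unit times
\[
P(x,y)=x^d+w_{d-1}(y)x^{d-1}+\cdots+w_0(y),\qquad w_j\in yM[[y]].
\]
The polynomial $P(x,\eta)$ splits in $M^+$, and its roots lie in $\m_M$ because all $w_j(\eta)$ do. Under the extra hypotheses some $w_j$ is nonzero, so $w_j(\eta)\neq0$ and some root is nonzero.
\end{proof}

\chapter{Some facts on curves in $G^2$}\label{chCurves}

In this chapter we produce a class of $\G$-definable curves that have a formal branch at each point and that is closed under sums and composition.

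Fix $K$ and $\G$ as in Theorem \ref{main}. We may assume that $K$ is sufficiently saturated and homogeneous. Choose a small ball $U$ around $0$ inside the maximal ideal. The local isomorphism, preceded by $x\mapsto1+x$ in the multiplicative case, identifies $U$ with a subgroup of $G$ on which
\[
x\oplus y=x+y+\delta xy,\qquad x\ominus y=\frac{x-y}{1+\delta y}.
\]
Here $\delta=0$ in the additive case and $\delta=1$ in the multiplicative case. The same formulas define $\oplus$ and $\ominus$ on series without constant term. If two series have order at least $r>0$ in $x$, then so do their $\oplus$-sum and $\ominus$-difference, and the coefficients of $x^r$ are added or subtracted.

Fix $X$ and $\Sigma$ as in Fact \ref{nonaffine}, and a countable model $K_0\prec K$ over which $(G,\oplus)$, $X$ and the embedding of $U$ are defined. Put $L=K^+=K((t^{\mathbb Q}))$.

\section{Some reductions}

\begin{defi}
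Let $M\succeq K$, let $Y\subseteq G^2$ be definable over $M$, and let $a\in Y(M)$. A \emph{branch} of $Y$ at $a$ is a series $f(x)$ over $M$ with $f(0)=0$ such that $a\oplus(\varepsilon,f(\varepsilon))\in Y$ for all $\varepsilon\in\m_M$.

A point $a\in X(M)$ is \emph{regular} if there are an $M$-definable ball $V\subseteq U$ around $0$, a number $q$, and $Q\in M[x,y]$ with $Q(0,0)=0\neq \partial_yQ(0,0)$, such that
\[
x,y\in V\ \text{ and }\ Q(x,y^q)=0\quad\Longrightarrow\quad a\oplus(x,y)\in X.
\]
\end{defi}

At a regular point $X$ has a branch: the formal implicit function theorem gives $g\in xM[[x]]$ with $Q(x,g(x))=0$, and we take $f=g^{1/q}$. Note also that regularity is expressed by a countable disjunction of formulas over $K_0$, one for each choice of $q$ and $\deg Q$.

\begin{prop}\label{regular}
All but finitely many points of $X$ are regular.
\end{prop}

\begin{proof}
By compactness it is enough to treat points $a\in X\setminus\acl(K_0)$. Such a point is interalgebraic over $K_0$ with its first coordinate, so $\dim(a/K_0)\le1$. The proposition therefore follows from two claims. The second is needed only when $G$ lies in an imaginary sort.

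\begin{claim}\label{claimOne}
If $a\in X$ and $\dim(a/K_0)=1$, then $a$ is regular.
\end{claim}

First we show that each coset $a'\oplus U^2$ contains only finitely many nonregular points of $X$. The set $C=X_{a'}\cap U^2\subseteq K^2$ has finite fibers over the first coordinate. By Fact \ref{QE} it is, up to a finite set, a finite union of relatively open subsets of irreducible algebraic curves, none of them a vertical line. Write the irreducible equation of one of these curves as $P(x,y^q)=0$ with $q$ maximal. Then $(\partial_yP)(x,y^q)$ is nonzero and has smaller degree in $y$, so it vanishes at only finitely many points of the curve. If $(e_1,e_2)$ is any other point of the corresponding open subset, then $Q(x,y)=P(e_1\oplus x,e_2^q\oplus y)$ and a small ball $V$ show that $a'\oplus(e_1,e_2)$ is regular.

Now choose $e\in U^2$ with $\dim(e/K_0a)=2$ and let $a'=a\ominus e$. Then $\dim(aa'/K_0)=3$ and $\dim(a'/K_0)\le2$, so $a\notin\acl(K_0a')$. The nonregular points of $X$ in $a'\oplus U^2$ form a finite set invariant under automorphisms fixing $K_0a'$. Hence $a$ is not one of them.

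\begin{claim}\label{claimZero}
If $z\in G$ and $\dim(z/K_0)=0$, then $z\in\acl(K_0)$.
\end{claim}

For $e\in U\setminus\acl(K_0z)$ we have $\dim(z\oplus e/K_0)=1$. So $z\oplus e$ is the first coordinate of a point of $X$, and that point is regular by Claim \ref{claimOne}. By compactness, $z\oplus e$ is the first coordinate of a regular point for all but finitely many $e\in U$, and hence for some $e\in U(K_0)$. This gives a regular point $a$ that is interalgebraic with $z$ over $K_0$.

Let $f$ be a branch at $a$ and let $d=(t,f(t))\in U(L)^2$. Since $a\oplus d\in X$, we have $f(t)\in\acl(K_0at)$. So $\dim(f(t)/K_0t)\le\dim(a/K_0t)=0$. As $f(t)$ is a field element, $d\in\acl(K_0t)$. The finite set $\Sigma$ lies in $G(K)^2$, so $d\notin\Sigma$ and $X\cap X_d$ is finite. This set contains $a$, so $a\in\acl(K_0t)$. Every automorphism of $K$ over $K_0$ extends coefficientwise to an automorphism of $L$ fixing $t$. Therefore $a$ has a finite orbit over $K_0$, and $z\in\acl(K_0)$.
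\end{proof}

We remove the nonregular points from $X$ and translate it so that $(0,0)\in X$. This does not change $\Sigma$. Every point of $X(K)$ is now regular. By saturation finitely many values of $q$ and $\deg Q$ suffice, so every point of $X(L)$ is regular too.

To find a field we may replace $\G$ by $(G,\oplus,X)$, and we do so. We fix $V,q,Q$ witnessing that $(0,0)$ is regular, and enlarge $K_0$ so that they and the new $X$ are defined over it. From now on $f$ is the resulting branch of $X$ at $(0,0)$. It is a series over $K_0$, and
\begin{equation}\label{eqQ}
Q(x,f(x)^q)=0.
\end{equation}

\section{Branched curves}

\begin{defi}
A \emph{branched curve} is a set $Y\subseteq G^2$, $\G$-definable over $G(L)$, that has finite fibers over the first coordinate and has a branch over $L$ at every point of $Y(L)$. For $Y,Z\subseteq G^2$ put
\begin{align*}
Y\oplus Z&=\{(x,y\oplus z):(x,y)\in Y,\ (x,z)\in Z\},\\
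Y\ominus Z&=\{(x,y\ominus z):(x,y)\in Y,\ (x,z)\in Z\},\\
Y\circ Z&=\{(x,z):(x,y)\in Z\text{ and }(y,z)\in Y\text{ for some }y\}.
\end{align*}
\end{defi}

\begin{lemma}\label{operations}
The translates $X_a$ with $a\in G(L)^2$ are branched curves. If $Y$ and $Z$ are branched curves, so are $Y\oplus Z$, $Y\ominus Z$ and $Y\circ Z$. Branches $g$ of $Y$ and $h$ of $Z$ at the points displayed in the definition give the branches $g\oplus h$, $g\ominus h$ and $g\circ h$.
\end{lemma}

\begin{proof}
The first assertion holds because all points of $X(L)$ are regular. The rest is immediate from the definitions, since a branch maps $\m_L$ into $\m_L$.
\end{proof}

\chapter{Additive and Multiplicative Cases}\label{chField}

In this chapter we prove Theorem \ref{main}. We attach to every $\alpha\in K$ an element $[\alpha]\in G(L)$, show that $\acl_\G$ respects sums and products of these codes, and transfer a field configuration from $K$ to $\G$.

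\section{Power Series}

Consider the following series over $K_0$:
\[
\Phi(x,y)=f(x\oplus y)\ominus f(x)\ominus f(y).
\]
It is not zero. Otherwise $\{(u,f(u)):u\in\m_K\}$ would be an infinite subgroup contained in $X$, and hence in $\Sigma$. Since $\Phi(0,y)=\Phi(x,0)=0$, we can write
\begin{equation}\label{eqLead}
\Phi(x,y)=c(y)\,x^m+(\text{terms of higher order in }x),
\end{equation}
where $m>0$, $c\neq0$ and $c(0)=0$. The denominator of $m$ divides $q$, so $\lambda\mapsto\lambda^m$ is a well defined multiplicative map on $L$, and it maps $K$ onto $K$.

For $u\in\m_K$ define
\[
\bar u=(u,f(u))\in X,\qquad Y_u=X_{\bar u}\ominus X,\qquad \Phi_u(x)=\Phi(x,u),\qquad f_u=f\oplus\Phi_u.
\]
Here $\Phi_u$ is the series over $L$ obtained by evaluating at $u$ the coefficient of each power of $x$. Thus $f(x\oplus u)=f(u)\oplus f_u(x)$.

\begin{lemma}\label{family}
Let $u\in\m_K$.
\begin{enumerate}
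\item The series $f_u$ is a branch of $X$ at $\bar u$. The set $Y_u$ is a branched curve, $\G$-definable over $\acl_\G(u)$, with branch $\Phi_u$ at $(0,0)$.
\item If $u\neq0$, then $Y_u$ has finite fibers over the second coordinate.
\item The elements $u$ and $c(u)$ are interalgebraic over the field $K_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (\ref{eqQ}), $Q(x\oplus u,f(x\oplus u)^q)=0$ as a series over $L$. So for $\varepsilon\in\m_L$ the point $\bar u\oplus(\varepsilon,f_u(\varepsilon))$ satisfies $Q(x,y^q)=0$. It lies in $V^2$, and hence in $X$. The rest follows from Lemma \ref{operations} and from $f(u)\in\acl_\G(u)$.

(2) If $(x,y)\in Y_u$, then $x$ is the first coordinate of a point of $X\cap X_d$, where $d=(u,f(u)\oplus y)$. Since $u\notin K$, we have $d\notin\Sigma$, and this intersection is finite.

(3) By (\ref{eqQ}), each of $f(x\oplus u)$, $f(x)$ and $f(u)$ is algebraic over $K_0(u,x)$, and so is $\Phi_u$. Hence $\Phi_u$ has a finite orbit under the field automorphisms of $L$ over $K_0(u)$, acting on coefficients. So its coefficient $c(u)$ is algebraic over $K_0(u)$. If $u\neq0$, then $c(u)\in\m_K\setminus\{0\}$ is transcendental over $K_0$, which gives the converse.
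\end{proof}

By Lemma \ref{roots} applied to $c(x)-y$, the map $c:\m_K\to\m_K$ is onto. This allows the following definition.

\begin{defi}
For each $\alpha\in K$ choose $[\alpha]\in\m_K\subseteq G(L)$ such that $c([\alpha])=\alpha\,c(t)$. For a tuple $\alpha$ we define $[\alpha]$ coordinatewise.
\end{defi}

Note that $c(t)\ne0$.

\section{Counting Intersections}

\begin{prop}\label{key}
For all $\alpha,\beta,\lambda\in K$ we have $[\alpha\lambda^m+\beta]\in\acl_\G(t,[\alpha],[\beta],[\lambda])$.
\end{prop}

\begin{proof}
Let $u=[\alpha\lambda^m+\beta]$ and $A=\acl_\G(t,[\alpha],[\beta],[\lambda])$, and suppose $u\notin A$. Then $u\neq0$, and $\bar u$ realizes the generic $\G$-type of $X$ over $A$. Define
\begin{align*}
W&=(X\circ Y_t)\oplus(Y_{[\alpha]}\circ Y_{[\lambda]})\oplus(Y_{[\beta]}\circ Y_t),\\
Z&=\{(x,y,z):(x,y)\in Y_t,\ (x,z)\in W\},\\
S(b)&=\{(x,y,z)\in Z:(y,z)\in X_b\}\qquad(b\in X).
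\end{align*}
The set $W$ is a branched curve, and the family $(S(b))_{b\in X}$ is $\G$-definable over $A$.

Fix a nonzero $\tau\in\m_L$ and let $b^*=\bar u\oplus(\tau,f_u(\tau))\in X(L^+)$. Since $b^*\notin X(L)$, it also realizes the generic $\G$-type of $X$ over $A$. We get a contradiction by showing that $S(\bar u)$ is finite and that $S(b^*)$ has more points.

\begin{claim}\label{claimFinite}
The set $S(\bar u)$ is finite.
\end{claim}

The set $Z$ has finite fibers over $x$, so $\RM(Z)\le1$. If $b'\ominus b\notin\Sigma$, then $X_b\cap X_{b'}$ is finite, and so is $S(b)\cap S(b')$ by Lemma \ref{family}(2). If $S(\bar u)$ were infinite, then $S(b)$ would be infinite for every generic $b$. Then $Z$ would have infinitely many infinite $\G$-definable subsets with finite pairwise intersections, contrary to $\RM(Z)\le1$. This proves the claim.

In particular all points of $S(\bar u)$ lie in $G(L)^3$. Hence the cosets $r\oplus\m_L^3$, for $r\in S(\bar u)$, are pairwise disjoint.

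\begin{claim}\label{claimPersist}
For each $r\in S(\bar u)$, the set $S(b^*)$ meets $r\oplus\m_L^3$.
\end{claim}

Write $r=(r_1,r_2,r_3)$. Choose branches $h$ of $Y_t$ at $(r_1,r_2)$, $w$ of $W$ at $(r_1,r_3)$, and $g$ of $X$ at $\bar u\oplus(r_2,r_3)$. Let
\[
F(x,y)=g\big(h(x)\oplus y\big)\ominus f_u(y)\ominus w(x).
\]
For $\varepsilon,\eta\in\m_L$, the definition of a branch gives
\begin{equation}\label{eqSolutions}
F(\varepsilon,\eta)=0\quad\Longrightarrow\quad r\oplus\big(\varepsilon,h(\varepsilon),w(\varepsilon)\big)\in S\big(\bar u\oplus(\eta,f_u(\eta))\big).
\end{equation}
Taking $\eta=0$ and using Claim \ref{claimFinite}, we see that $F(x,0)\neq0$. The claim now follows from Lemma \ref{roots} with $M=L$ and $\eta=\tau$.

\begin{claim}\label{claimSplit}
The origin lies in $S(\bar u)$, and $S(b^*)$ has at least two points in $\m_L^3$.
\end{claim}

All the curves involved pass through $(0,0)$, so we may take $r=(0,0,0)$ above, with the branches
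\[
h=\Phi_t,\qquad g=f_u,\qquad w=(f\circ\Phi_t)\oplus(\Phi_{[\alpha]}\circ\Phi_{[\lambda]})\oplus(\Phi_{[\beta]}\circ\Phi_t).
\]
The definition of $\Phi$ gives $f_u(x\oplus y)\ominus f_u(y)=f(x)\oplus\Phi(x,u\oplus y)$. Therefore
\[
F(x,y)=\Phi\big(\Phi_t(x),u\oplus y\big)\ominus\Phi_{[\alpha]}\big(\Phi_{[\lambda]}(x)\big)\ominus\Phi_{[\beta]}\big(\Phi_t(x)\big).
\]
By (\ref{eqLead}) the three terms have order at least $m^2$ in $x$. Their coefficients of $x^{m^2}$ are
\[
c(u\oplus y)\,c(t)^m,\qquad \alpha\lambda^m c(t)^{m+1},\qquad \beta\,c(t)^{m+1}.
\]
Since $c(u)=(\alpha\lambda^m+\beta)c(t)$, we obtain
\[
F(x,y)=\big(c(u\oplus y)-c(u)\big)\,c(t)^m\,x^{m^2}+(\text{terms of higher order in }x).
\]
The series $c(u\oplus y)-c(u)$ vanishes at $y=0$, but it is not the zero series. Indeed, its coefficients involve no negative powers of $t$, so it converges $t$-adically at $y=0\ominus u$, where its value is $-c(u)\neq0$. Thus
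\[
\ord_xF(x,y)=m^2<\ord_xF(x,0).
\]
By Lemma \ref{roots}, $F(\varepsilon,\tau)=0$ for some nonzero $\varepsilon\in\m_L$. Also $F(0,\tau)=0$. By (\ref{eqSolutions}) these two roots give two points of $S(b^*)\cap\m_L^3$, which proves the claim.

By the three claims $|S(b^*)|>|S(\bar u)|$, where the right side is finite. This is impossible, because $b^*$ and $\bar u$ have the same $\G$-type over $A$.
\end{proof}

\section{Finding a Field}

Let $k$ be the algebraic closure of $K_0(t)$ in $L$, and let $B=k\cap\m_K$, a countable subset of $G(L)$ containing $t$. We work in $\G$ over $B$, and write $\cl(A)=\acl_\G(AB)$ and $\rk(a/A)=\RM(a/AB)$.

By Lemma \ref{family}(3), $\alpha$ and $[\alpha]$ are interalgebraic over the field $k$. By Fact \ref{QE}, elements of $U(L)$ that are dependent in $\G$ are algebraically dependent over $K_0$. So for finite tuples $\alpha,\beta$ from $K$,
\begin{equation}\label{eqRank}
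\rk([\alpha]/[\beta])\ \geq\ \td\big([\alpha]/k([\beta])\big)=\td\big(\alpha/k(\beta)\big)=\td\big(\alpha/K_0(\beta)\big).
\end{equation}
The last equality holds because $t$ is transcendental over $K$.

\begin{lemma}\label{ring}
For every $A\subseteq G(L)$, the set $R_A=\{\alpha\in K:[\alpha]\in\cl(A)\}$ is a $K_0$-subalgebra of $K$.
\end{lemma}

\begin{proof}
If $\alpha\in K_0$, then $[\alpha]\in B$, so $K_0\subseteq R_A$. By Proposition \ref{key}, $R_A$ is closed under $(\alpha,\beta,\lambda)\mapsto\alpha\lambda^m+\beta$. Every element of $K$ is an $m$-th power, so it remains to show that $\lambda^m\in R_A$ implies $\lambda\in R_A$. We may assume $\lambda\notin K_0$. Then $[\lambda^m]\in\cl([\lambda])$ by Proposition \ref{key}, and $[\lambda^m]\notin\cl(\emptyset)$ by (\ref{eqRank}). By exchange, $[\lambda]\in\cl([\lambda^m])\subseteq\cl(A)$.
\end{proof}

\begin{lemma}\label{ranks}
Let $\xi\in K^n$ be algebraically independent over $K_0$. Then $\rk([\beta])=\td(\beta/K_0)$ for every finite tuple $\beta$ from $K_0[\xi]$.
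\end{lemma}

\begin{proof}
By Lemma \ref{ring} the coordinates of $[\beta]$ lie in $\cl([\xi])$. Applying (\ref{eqRank}) twice,
\[
n\geq\rk([\xi])=\rk([\beta])+\rk([\xi]/[\beta])\geq\td(\beta/K_0)+\td(\xi/K_0(\beta))=n.
\]
So both instances of (\ref{eqRank}) are equalities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\alpha_1,\alpha_2,\beta_1,\beta_2$ and $\xi_j$ ($j<\omega_1$) in $K$, algebraically independent over $K_0$. Regard $\alpha=(\alpha_1,\alpha_2)$ as the affine map $\xi\mapsto\alpha_1\xi+\alpha_2$, and likewise $\beta$. Their composition is $\gamma=\beta\circ\alpha=(\beta_1\alpha_1,\beta_1\alpha_2+\beta_2)$. Put
\[
x_j=[\xi_j],\qquad y_j=[\alpha(\xi_j)],\qquad z_j=[\gamma(\xi_j)].
\]
By Lemma \ref{ranks}, all ranks among these elements and $[\alpha],[\beta],[\gamma]$ equal the corresponding transcendence degrees. Hence for every $j$ the tuple
\[
([\alpha],[\beta],[\gamma],x_j,y_j,z_j)
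\]
satisfies conditions (1) and (2) of Fact \ref{config}.

The theory of $(G,\oplus,X)$ is $\omega$-stable. So there are $i\neq j$ such that $(x_i,y_i,z_i)$ and $(x_j,y_j,z_j)$ have the same strong type over $B[\alpha][\beta][\gamma]$. We check condition (3) for this $j$. Let $e=\Cb(x_j,y_j/B[\alpha])$, which is algebraic over $B[\alpha]$. Then $y_j\in\cl(e,x_j)$, and so also $y_i\in\cl(e,x_i)$. An affine map is determined by its values at two points, so Lemma \ref{ranks} gives
\[
[\alpha]\subseteq\cl(x_i,y_i,x_j,y_j)\subseteq\cl(e,x_i,x_j).
\]
By the same lemma $(x_i,x_j)$ is independent from $[\alpha]$ over $B$, and hence over $Be$. So $[\alpha]\subseteq\cl(e)$. The same argument applies to $[\beta]$ with the pairs $(y_i,z_i)$, $(y_j,z_j)$, and to $[\gamma]$ with the pairs $(x_i,z_i)$, $(x_j,z_j)$.

By Fact \ref{config}, an infinite field is interpretable in $(G,\oplus,X)$ evaluated in $L$. Hence the original structure $\G$ interprets an infinite field $E$.

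It remains to identify $E$. By Fact \ref{fields} it is enough to show that $\dim E>0$. Work in a saturated model, and in a finite sublanguage of $\G$ in which $E$ is interpreted over a finite set $A$. Take $s\in E\setminus\acl_\G(A)$, and $g_1,\ldots,g_n\in G$ with $n$ minimal such that $s\in\acl_\G(Ag_1\ldots g_n)$. Let $A'=Ag_1\ldots g_{n-1}$. By symmetry of forking, $g_n\in\acl_\G(A's)\setminus\acl_\G(A')$. All elements of $G\setminus\acl_\G(A')$ have the same $\G$-type over $A'$, so each of them is algebraic over $A'$ and an element of $E$. Thus $\dim E\geq\dim G=1$, and $E$ is definably isomorphic to $K$.
\end{proof}

\begin{thebibliography}{HHM08}

\bibitem[Art57]{Artin} E.~Artin. \emph{Geometric Algebra}. Interscience, 1957.

\bibitem[Bou89]{Bou} E.~Bouscaren. The group configuration -- after E.~Hrushovski. In \emph{The Model Theory of Groups}. University of Notre Dame Press, 1989.

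\bibitem[Cas24]{Ca} B.~Castle. Zilber's restricted trichotomy in characteristic zero. \emph{J. Amer. Math. Soc.} 37, 2024. arXiv:2209.00730.

\bibitem[CH24]{CH} B.~Castle and A.~Hasson. Very ampleness in strongly minimal sets. \emph{Model Theory} 3, 2024. arXiv:2212.03774.

\bibitem[CHY24]{CHY} B.~Castle, A.~Hasson and J.~Ye. Zilber's trichotomy in Hausdorff geometric structures. arXiv:2405.02209, 2024.

\bibitem[EHP21]{EHP} P.~Eleftheriou, A.~Hasson and Y.~Peterzil. Strongly minimal groups in o-minimal structures. \emph{J. Eur. Math. Soc.} 23, 2021. arXiv:1810.01650.

\bibitem[Gag05]{Ga} J.~Gagelman. Stability in geometric theories. \emph{Ann. Pure Appl. Logic} 132, 2005.

\bibitem[HHM08]{HHM} D.~Haskell, E.~Hrushovski and D.~Macpherson. \emph{Stable Domination and Independence in Algebraically Closed Valued Fields}. Cambridge University Press, 2008.

\bibitem[HOP24]{HOP} A.~Hasson, A.~Onshuus and S.~Pinzon. Strongly minimal group relics of algebraically closed valued fields. arXiv:2401.14618, 2024.

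\bibitem[HS25]{HS} A.~Hasson and D.~Sustretov. Incidence systems on Cartesian powers of algebraic curves. \emph{J. Eur. Math. Soc.} 27:1055--1105, 2025.

\bibitem[Hru93]{Hr} E.~Hrushovski. A new strongly minimal set. \emph{Ann. Pure Appl. Logic} 62, 1993.

\bibitem[HP87]{HP} E.~Hrushovski and A.~Pillay. Weakly normal groups. In \emph{Logic Colloquium '85}. North-Holland, 1987.

\bibitem[HR19]{HR} E.~Hrushovski and S.~Rideau-Kikuchi. Valued fields, metastable groups. \emph{Selecta Math.} 25:47, 2019.

\bibitem[HZ96]{HZ} E.~Hrushovski and B.~Zilber. Zariski geometries. \emph{J. Amer. Math. Soc.} 9, 1996.

\bibitem[KR16]{KR} P.~Kowalski and S.~Randriambololona. Strongly minimal reducts of valued fields. \emph{J. Symb. Log.} 81, 2016. arXiv:1408.3298.

\bibitem[MP90]{MP} D.~Marker and A.~Pillay. Reducts of $(\mathbf C,+,\cdot)$ which contain $+$. \emph{J. Symb. Log.} 55, 1990.

\bibitem[Pil96]{Pil} A.~Pillay. \emph{Geometric Stability Theory}. Oxford University Press, 1996.

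\bibitem[Pin22]{Pin} S.~Pinzon. Strongly minimal reducts of ACVF. arXiv:2211.00267, 2022.

\bibitem[Rab93]{Ra} E.~Rabinovich. \emph{Definability of a Field in Sufficiently Rich Incidence Systems}. QMW Maths Notes 14, 1993.

\end{thebibliography}

\end{document}
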